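\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\area}{area}

\title{A Short Proof of Stein's Equidissection Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-3em}

\begin{abstract}
Monsky's theorem of 1970 says that whenever a square is cut into triangles of equal area, their number is even. Stein conjectured in 2000 that the square may be replaced by any balanced polygon. Rudenko proved this for rational dissections in 2014 and Krachun proved it in general in 2026, both by studying flows on trivalent graphs. We give a short direct proof. It rests on a weighted sum over the sides of a polygon which is additive under dissection, vanishes on balanced polygons, and on each triangle is $2$-adically close to the square root of twice the area.
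\end{abstract}

\section{Introduction}

A \emph{dissection} of a polygon is a finite family of nondegenerate triangles with disjoint interiors whose union is the polygon; the triangles need not meet side to side. When they all have the same area, one speaks of an \emph{equidissection}. This note concerns the parity of the number of triangles.

In 1970, answering a question of Richman and Thomas, Monsky proved that this number is even for every equidissection of a square \cite{Monsky1970}. He extended the $2$-adic valuation to $\mathbb R$, used it to colour the plane, and applied Sperner's lemma. The same conclusion was later reached for centrally symmetric polygons by Monsky \cite{Monsky1990}, for polyominoes of odd area by Stein \cite{Stein1999}, and for all polyominoes by Praton \cite{Praton2002}.

Orient the sides of a polygon so that its interior lies to their left, and regard them as vectors. The polygon is called \emph{balanced} if each class of parallel sides has vector sum zero. All the polygons just mentioned are balanced, and Stein proposed that this property alone is responsible for the parity \cite{Stein2000}.

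\begin{conjecture}[Stein]\label{conj:stein}
Every equidissection of a balanced polygon consists of an even number of triangles.
\end{conjecture}

Rudenko settled the case of lattice polygons of odd area \cite{Rudenko2012}, and then the case in which all vertices of the dissection are rational \cite{Rudenko2014}. Krachun recently proved the whole conjecture \cite{Krachun2026}. Our purpose is to give a simpler proof of his theorem. Polygons are not assumed to be convex or simply connected.

\begin{theorem}[Krachun]\label{thm:main}
If a balanced polygon in $\mathbb R^2$ is dissected into $n$ triangles of equal area, then $n$ is even.
\end{theorem}

Krachun first passes to a field with a discrete valuation. Following Rudenko, he adds degenerate triangles and encodes the dissection as a flow on a trivalent graph. He then proves a cancellation theorem for flows by induction on the valuation, splitting the graph according to rank-two lattices and correcting the flow by a homological lifting at each step.

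The proof below needs none of these steps, and it uses neither a colouring nor Sperner's lemma. We give each slope a weight and sum the weighted horizontal increments of the sides of a polygon. The result is additive under dissection and is zero for a balanced polygon. The point is to choose the weights so that every triangle of area $1/2$ in the dissection contributes $1$ in a residue field of characteristic $2$, and a greedy choice achieves this.

Three ingredients come from earlier work. The use of a $2$-adic valuation on $\mathbb R$ is Monsky's; the existence of such a valuation is the only result that the proof quotes. The weighted sums are linear combinations of the translation invariants of Hadwiger and Glur \cite{HadwigerGlur1951}, whose connection with balanced polygons is noted in \cite{Krachun2026} but not used there. Finally, our choice of weights was suggested by a quadratic identity in Krachun's proof, as explained in Remark~\ref{rem:origin}.

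Section~\ref{sec:roots} constructs the weights, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. The remarks and the example are not needed for the proof.

\section{Square roots of areas}\label{sec:roots}

A \emph{valuation} on $\mathbb R$ is a map $\nu:\mathbb R\to G\cup\{\infty\}$, where $G$ is a totally ordered abelian group, such that $\nu(a)=\infty$ exactly when $a=0$, and
\[
\nu(ab)=\nu(a)+\nu(b),\qquad \nu(a+b)\geq\min\{\nu(a),\nu(b)\}.
\]
As in \cite{Monsky1970}, we use the standard fact that there is a valuation on $\mathbb R$ with $\nu(2)>0$; see also \cite[Corollary~5.22]{AtiyahMacdonald}. Fix one. Then $\nu(-a)=\nu(a)$ for all $a$, and every odd integer has valuation $0$.

Call $\alpha\in\mathbb R$ an \emph{approximate root} of $a\in\mathbb R$ if
\[
\nu(\alpha^2-a)\geq\nu(2a).
\]
In that case $x\alpha$ is an approximate root of $x^2a$ for every $x\in\mathbb R$. The condition is unaffected by changing the sign of $\alpha$. It is also unaffected by changing the sign of $a$, since $\alpha^2+a$ and $\alpha^2-a$ differ by $2a$. In particular, the ordinary real square root $\sqrt{|a|}$ is an approximate root of $a$.

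Let $\Sigma\subset\mathbb R$ be a finite set and let $\phi:\Sigma\to\mathbb R$ be a function. If the oriented sides of a polygon $Q$ are the vectors $(x_j,s_jx_j)$, with all slopes $s_j$ in $\Sigma$, put
\[
H_\phi(Q)=\sum_j x_j\,\phi(s_j).
\]
Our goal in this section is the following statement.

\begin{theorem}\label{thm:root}
For every finite set $\Sigma\subset\mathbb R$ there is a function $\phi:\Sigma\to\mathbb R$ such that $H_\phi(T)$ is an approximate root of $2\area(T)$ for every triangle $T$ whose sides have slopes in $\Sigma$.
\end{theorem}

\begin{remark}\label{rem:origin}
In characteristic $2$, if three vectors $(x_j,y_j)$ sum to zero, then the determinant of any two of them equals $\sum_j x_jy_j$. Krachun uses this identity in the residue field, one lattice at a time \cite[Proposition~7]{Krachun2026}. Its square root is $\sum_j x_j\sqrt{s_j}$, where $s_j=y_j/x_j$, and in this form each term is additive when a side is subdivided. We therefore look for a function $\phi$ on real slopes that imitates the rule $\sqrt s-\sqrt t=\sqrt{s-t}$ of characteristic $2$.
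\end{remark}

We need two propositions. The first says that squaring is additive modulo $2$, and the second constructs $\phi$.

\begin{proposition}\label{prop:add}
Let $\alpha_1,\dots,\alpha_n$ be approximate roots of $a_1,\dots,a_n$, respectively. Then
\begin{equation}\label{eq:add}
\nu\Bigl(\bigl(\textstyle\sum_i\alpha_i\bigr)^2-\sum_i a_i\Bigr)\geq\nu(2)+\min_i\nu(a_i).
\end{equation}
In particular, if $\nu(a_1),\nu(a_2)\geq\nu(a_1+a_2)$, then $\alpha_1+\alpha_2$ is an approximate root of $a_1+a_2$.
\end{proposition}

\begin{proof}
Put $m=\min_i\nu(a_i)$. Writing $\alpha_i^2=a_i+(\alpha_i^2-a_i)$ shows that $\nu(\alpha_i^2)\geq m$. Hence $\nu(\alpha_i\alpha_j)\geq\min\{\nu(\alpha_i^2),\nu(\alpha_j^2)\}\geq m$ for all $i,j$. Thus every term on the right of
\[
\Bigl(\sum_i\alpha_i\Bigr)^2-\sum_i a_i=\sum_i(\alpha_i^2-a_i)+\sum_{i<j}2\alpha_i\alpha_j
\]
has valuation at least $\nu(2)+m$.
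\end{proof}

\begin{proposition}\label{prop:weights}
For every finite set $\Sigma\subset\mathbb R$ there is a function $\phi:\Sigma\to\mathbb R$ such that $\phi(s)-\phi(t)$ is an approximate root of $s-t$ for all $s,t\in\Sigma$.
\end{proposition}

\begin{proof}
We define $\phi$ one element at a time, giving the first element the value $0$. For each new element $s$, choose an earlier element $t$ that is $2$-adically nearest to it, meaning that $\nu(s-t)$ is maximal, and set
\[
\phi(s)=\phi(t)+\sqrt{|s-t|}.
\]
Let $u$ be any earlier element. The choice of $t$ gives $\nu(s-t)\geq\nu(s-u)$, and therefore also $\nu(t-u)\geq\nu(s-u)$. Now $\phi(s)-\phi(t)$ is an approximate root of $s-t$ by construction, and $\phi(t)-\phi(u)$ is an approximate root of $t-u$ by induction. By Proposition~\ref{prop:add}, their sum $\phi(s)-\phi(u)$ is an approximate root of $s-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
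Take $\phi$ from Proposition~\ref{prop:weights}. Let $(x_j,s_jx_j)$, $j=1,2,3$, be the sides of $T$ in counterclockwise order, starting so that $\nu(x_3)\leq\nu(x_1),\nu(x_2)$. The $x_j$ are nonzero and sum to zero, so
\[
H_\phi(T)=x_1\bigl(\phi(s_1)-\phi(s_3)\bigr)+x_2\bigl(\phi(s_2)-\phi(s_3)\bigr).
\]
The number $D=2\area(T)$ is the determinant of any two consecutive sides, whence
\[
D=x_3x_1(s_1-s_3)=x_2x_3(s_3-s_2).
\]
Since signs are immaterial, the two summands of $H_\phi(T)$ are approximate roots of
\[
a_1=x_1^2(s_3-s_1)=-\frac{x_1}{x_3}D
\qquad\text{and}\qquad
a_2=x_2^2(s_2-s_3)=-\frac{x_2}{x_3}D,
\]
respectively. Here $a_1+a_2=D$, and $\nu(a_1),\nu(a_2)\geq\nu(D)$ by the choice of $x_3$. Proposition~\ref{prop:add} shows that $H_\phi(T)$ is an approximate root of $D$.
\end{proof}

\begin{example}
For the slopes $0,1,-1$, taken in this order, the construction gives $\phi(0)=0$, $\phi(1)=1$ and $\phi(-1)=1+\sqrt2$. The triangle $T$ with vertices $(0,0)$, $(2,0)$, $(1,1)$ has $2\area(T)=2$ and $H_\phi(T)=-2-\sqrt2$. Thus $H_\phi(T)^2-2=4(1+\sqrt2)$, which has valuation $\nu(4)$, in agreement with the theorem.
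\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

What remains is the classical additivity of the Hadwiger--Glur invariants, whose proof we include.

\begin{proposition}\label{prop:boundary}
Let a balanced polygon $P$ be dissected into triangles $T_1,\dots,T_n$ whose sides have slopes in a finite set $\Sigma\subset\mathbb R$. Then $\sum_i H_\phi(T_i)=0$ for every $\phi:\Sigma\to\mathbb R$.
\end{proposition}

\begin{proof}
Subdivide the sides of $P$ and of the triangles at all vertices lying on them. This changes no value of $H_\phi$, since the pieces of a side have its slope and their horizontal increments add up. A piece on the boundary of $P$ belongs to exactly one triangle, which orients it as $P$ does. Any other piece belongs to exactly two triangles, one on each side of it; they orient it oppositely, so its two contributions cancel. Hence $\sum_i H_\phi(T_i)=H_\phi(P)$. In $H_\phi(P)$, the coefficient of $\phi(s)$ is the first coordinate of the sum of the sides of slope $s$, which is zero because $P$ is balanced.
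\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let a balanced polygon be dissected into triangles $T_1,\dots,T_n$, and put $D_i=2\area(T_i)$. Rotate the plane so that no side of a triangle is vertical, let $\Sigma$ be the set of slopes of these sides, and take $\phi$ from Theorem~\ref{thm:root}. The numbers $H_\phi(T_i)$ are approximate roots of the $D_i$, and their sum is zero by Proposition~\ref{prop:boundary}. Therefore \eqref{eq:add} gives
\begin{equation}\label{eq:areas}
\nu(D_1+\dots+D_n)\geq\nu(2)+\min_i\nu(D_i).
\end{equation}
If all the $D_i$ equal the same nonzero number, this reads $\nu(n)\geq\nu(2)>0$, so $n$ is even.
\end{proof}

\begin{remark}
Inequality \eqref{eq:areas} does not require equal areas. It implies that, for any dissection of a balanced polygon $P$ into triangles of areas $S_1,\dots,S_n$, the number $\frac12\area(P)$ is integral over $R=\mathbb Z[S_1,\dots,S_n]$. Indeed, a real number is integral over $R$ if and only if it has nonnegative value under every valuation $\nu$ on $\mathbb R$ that is nonnegative on $R$ \cite[Corollary~5.22]{AtiyahMacdonald}. For $\frac12\sum_i S_i$ this condition is clear when $\nu(2)=0$, and follows from \eqref{eq:areas} when $\nu(2)>0$. The case of a parallelogram is contained in the work of Abrams and Pommersheim \cite{AbramsPommersheim2024}.
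\end{remark}

\begin{remark}
The argument also recovers the cancellation theorem for flows \cite[Theorem~3]{Krachun2026}. Let $K$ be a number field with a valuation satisfying $\nu(2)>0$. Suppose that the oriented edges of a finite trivalent graph carry labels in $K^2$ which change sign under reversal and whose outgoing sum at each vertex is zero. Let $A_v$ be the determinant of two of the labels leaving $v$. After a shear, no nonzero label is vertical. Extend $\nu$ to an algebraic closure of $K$, where Section~\ref{sec:roots} applies with $\sqrt{s-t}$ in place of $\sqrt{|s-t|}$. The sum of $x\phi(s)$ over the nonzero labels $(x,sx)$ leaving $v$ is then an approximate root of $A_v$; if $A_v=0$, the labels are collinear and this sum is $0$. These sums add up to zero over the graph, so \eqref{eq:add} gives
\[
\nu\Bigl(\sum_v A_v\Bigr)\geq\nu(2)+m,\qquad m=\min_v\nu(A_v).
\]
If $m<\infty$, it follows that the $A_v$ of valuation exactly $m$ have a sum of valuation greater than $m$, which is Krachun's statement.
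\end{remark}

\end{document}
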